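\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}

\title{\textsc{A Tangent Identity for Optimal Stopping\\ with Unobserved Bernoulli Drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Gaitsgori and Karatzas on stopping a Wiener
process with unobserved drift $\pm1$, under a symmetric convex terminal cost and a constant
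cost per unit of time. The proof rests on one identity: the gap between the terminal cost
and a tangent solution of the continuation equation is the posterior average of the two
gaps that arise when the drift is known. The continuation region is thereby described by an
explicit inequality, from which its expansion properties and the asymptotics of its lower
boundary can be read off. We also show that the nondegeneracy conditions used for the
regularity of the free boundaries hold automatically, and we obtain a formula for the
threshold of the original problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the problem of stopping $X(t)=x+Bt+W(t)$, $0\le t<\infty$, where $W(\cdot)$ is a
Brownian motion and $B=\pm1$ is an independent drift that cannot be observed. Given an even
convex function $k(\cdot)$ and a constant $c>0$, one seeks a stopping time of $X(\cdot)$
that minimizes
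\[
    \ex\big[k(X(\tau))+c\tau\big].
\]
Gaitsgori and Karatzas \cite{GK} solved this problem by embedding it in a family indexed by
the initial position $x$ and the displacement $y$. Their Theorem 4.8 treats each fixed $x$.
Their main structural result, Theorem 5.1, describes the continuation region in the
$(x,y)$-plane, and their Theorem 6.1 returns to the line $y=0$. We prove all three results
under the same hypotheses, as Theorems \ref{th:fixed}, \ref{th:main} and \ref{th:original}
below.

The proof in \cite{GK} uses a different tool for each assertion. An a priori bound and a
verification theorem handle fixed $x$. The comparison theorem for diffusions gives one
expansion property, and Jensen's inequality for an auxiliary concave map gives the other.
Double limits of exit probabilities and mean exit times locate the lower boundary, and the
two boundary regimes are differentiated separately. We need none of these steps. After
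filtering, It\^o's formula is applied once, to a smooth function, and the rest is calculus.
The argument also yields more: the hypotheses of ``no flat portions'' and of ``regular
points'' in \cite[Theorem 5.1]{GK} can be deleted, and contact with the diagonal has an
exact criterion.

\smallskip
\noindent\emph{Related Work.} The model, the embedding, the functions $\Phi$ and $H$, and
the statements being reproved all come from \cite{GK}. The solution of one-dimensional
stopping problems by supporting harmonic functions is classical; see Dynkin and Yushkevich
\cite{DY} and Dayanik and Karatzas \cite{DK}. That the fixed-$x$ problem fits this framework
is noted in \cite[Remark 4.9]{GK}, where the route is set aside in order to keep track of the
dependence on $x$. Our Lemma \ref{lem:tangent} is a running-cost version of the description
of the stopping set by Christensen and Irle \cite{CI}, and the matching of two one-sided
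extrema in Lemma \ref{lem:balance} follows the method of Beibel and Lerche \cite{BL}. We
prove both lemmas in full, but claim no novelty for the ideas behind them.

Our contribution concerns the dependence on $x$, and here too there are precedents for the
general ideas. Weighting two hypotheses by their posterior odds is standard under incomplete
information; see, e.g., Ekstr\"om and Wang \cite{EW}. Bank and Baumgarten \cite{BB} describe
stopping regions with a linear parameter through an optimization in one real variable.
Klimmek \cite{Kl} studies parameter-dependent one-sided thresholds by means of the envelope
theorem of Milgrom and Segal \cite{MS}, and our differentiation argument is an elementary
two-point relative of that theorem. We have not found the identity \eqref{eq:identity}, or
the nondegeneracy Lemma \ref{lem:nondeg}, in earlier work.

\smallskip
\noindent\emph{Preview.} Stopping is optimal at a point exactly when the solution of the
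continuation equation that is tangent to the cost at that point stays below the cost. We
compute the gap between the two functions. Up to a positive factor it is
\[
    A_-(s,u)+e^{2(y+u-y_0)}A_+(s,u),\qquad s=x+y,
\]
where $u$ is the offset from the point of tangency, $y_0$ is a constant, and $A_+\ge0$.
Lowering $y$ with $s$ fixed gives the diagonal expansion. Dividing by $k'(s)$ and raising
$s$ gives the vertical expansion. Letting $y\to-\infty$ leaves $A_-$, whose sign governs the
lower boundary. For regularity, we observe that the continuation values of two nearby
problems must cross near each boundary.

\smallskip
\noindent\emph{Organization.} Section \ref{sec:model} lists the assumptions, and Section
\ref{sec:test} derives the identity. Sections \ref{sec:fixed}, \ref{sec:structure} and
\ref{sec:original} prove the three theorems in turn. Section \ref{sec:example} works out an
example, and Section \ref{sec:open} records what is left open.

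\section{Model}\label{sec:model}

Let $\mathbb P(B=1)=p=1-\mathbb P(B=-1)$ with $0<p<1$, and let
\[
    V(x)\coloneqq\inf_\tau\ex\big[k(X(\tau))+c\tau\big],
\]
the infimum being over stopping times of the filtration of $X(\cdot)$ with $\ex[\tau]<\infty$.
Reflection changes $(x,p)$ into $(-x,1-p)$, so we take $x\ge0$. The first of the following
conditions from \cite{GK} is always in force; the others are used only where indicated.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=4em]
\item\label{A1} $k:\R\to[0,\infty)$ is even and convex, and is $C^2$ on $(0,\infty)$.
\item\label{A2} On $(0,\infty)$, $k'>0$ and $(k''+2c)/(2k')$ is convex.
\item\label{A3} On $(0,\infty)$, $k'>0$ and $\log k'$ is concave.
\end{enumerate}
We write $k'(0)$ for $k'(0+)$, so that $k'$ is continuous, nonnegative and non-decreasing on
$[0,\infty)$. We also put $k_x(\cdot)\coloneqq k(x+\cdot)$.

\section{Filtering and a Pointwise Test for Stopping}\label{sec:test}

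\subsection{The embedded problem}

Set $y_0\coloneqq\frac12\log\frac{1-p}{p}$ and $G(z)\coloneqq\tanh(z-y_0)$, and note that
\begin{equation}\label{eq:G}
    G'=1-G^2>0,\qquad G''=-2GG'.
\end{equation}
By Bayes' rule, the conditional mean of $B$ given the observations up to time $t$ is
$G(X(t)-x)$. By the innovations theorem \cite[Proposition 2.30]{BC}, the process
$N(t)\coloneqq X(t)-x-\int_0^tG(X(v)-x)\,dv$ is then a Brownian motion in the observation
filtration. Since $G$ is Lipschitz, the equation
\[
    dY(t)=G(Y(t))\,dt+dN(t),\qquad Y(0)=y,
\]
has a unique strong solution, which equals $X(\cdot)-x$ when $y=0$. Hence $V(x)=U(x,0)$, where
\[
    U(x,y)\coloneqq\inf_\tau\ex\big[k_x(Y(\tau))+c\tau\big],
    \qquad (x,y)\in\D\coloneqq\{x\ge0,\ y\ge-x\}.
\]
The continuation region is $\C\coloneqq\{(x,y)\in\D:U(x,y)<k_x(y)\}$, and $\C_x$ is its
section at $x$. Let $\tau_{-x}$ be the hitting time of $-x$ by $Y(\cdot)$. Since $k_x$ is
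smallest at $-x$, the time $\tau\wedge\tau_{-x}$ never costs more than $\tau$, and
$-x\notin\C_x$.

\subsection{Tangent solutions}

Let $\W$ be the family of functions
\begin{equation}\label{eq:W}
    w(z)=qG(z)+R-czG(z),\qquad z\in\R,
\end{equation}
with $q,R\in\R$. By \eqref{eq:G}, each of them solves $\frac12w''+Gw'+c=0$ and has a bounded
derivative.

\begin{Lem}\label{lem:mart}
Let $w\in\W$ and $(x,y)\in\D$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w\le k_x$ on $[-x,\infty)$, then $w(y)\le U(x,y)$.
\item The exit time $\sigma$ of $Y(\cdot)$ from a bounded open interval has finite mean, and
$\ex[w(Y(\sigma))+c\sigma]=w(y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
It\^o's formula gives $w(Y(t))+ct=w(y)+\int_0^tw'(Y)\,dN$. As $w'$ is bounded,
$\ex[w(Y(\tau))+c\tau]=w(y)$ whenever $\ex[\tau]<\infty$. Applying this to times
$\tau\le\tau_{-x}$ proves (a). Applying it to $\sigma\wedge n$ bounds $\ex[\sigma\wedge n]$
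uniformly in $n$, and (b) follows.
\end{proof}

Define, on $\D$ and on $\{x+y>0\}$ respectively,
\[
    \Phi(x,y)\coloneqq\frac{k'(x+y)+cG(y)}{G'(y)}+cy,\qquad
    H(x,y)\coloneqq\tfrac12k''(x+y)+G(y)k'(x+y)+c.
\]
For $w$ as in \eqref{eq:W}, differentiation and \eqref{eq:G} give
\begin{equation}\label{eq:derivs}
    (k_x-w)'=\big(\Phi(x,\cdot)-q\big)G',\qquad
    D_y\Phi=\frac{2H}{G'(y)},\qquad D_x\Phi=\frac{k''(x+y)}{G'(y)}.
\end{equation}
Thus, for $(x,y)\in\D$, exactly one member $T_{x,y}$ of $\W$ has value $k(x+y)$ and slope
$k'(x+y)$ at $y$. Its coefficient $q$ is $\Phi(x,y)$.

\begin{Lem}\label{lem:tangent}
Let $y>-x$. Then $(x,y)\notin\C$ if and only if $T_{x,y}\le k_x$ on $[-x,\infty)$.
\end{Lem}

\begin{proof}
Sufficiency is Lemma \ref{lem:mart}(a). Suppose that $T_{x,y}(z)>k_x(z)$ for some $z\ge-x$.
Take $\varepsilon$ with the sign of $z-y$, and so small that
$w\coloneqq T_{x,y}-\varepsilon(G-G(y))\in\W$ still exceeds $k_x$ at $z$. The function
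$w-k_x$ vanishes at $y$ with slope $-\varepsilon G'(y)$, so it is also positive at some
$z'>-x$ on the other side of $y$. By Lemma \ref{lem:mart}(b), stopping upon exit from the
interval between $z$ and $z'$ costs strictly less than $w(y)=k_x(y)$.
\end{proof}

\subsection{The identity}

Let $\varphi(u)\coloneqq\frac12(e^{2u}-1-2u)$, which is positive for $u\ne0$. For $s\ge0$ and
$u\ge-s$, put
\begin{align}
    A_\pm(s,u)&\coloneqq\big[k(s+u)-k(s)-k'(s)u\big]+\big(c\pm k'(s)\big)\varphi(\mp u),
    \label{eq:A}\\
    \Gamma(s,y,u)&\coloneqq A_-(s,u)+e^{2(y+u-y_0)}A_+(s,u).\label{eq:Gamma}
\end{align}
The function $A_\pm$ is the gap between $k$ and its tangent solution when the drift is known
to be $\pm1$. The square bracket is nonnegative by convexity. Therefore
\begin{equation}\label{eq:signs}
    A_+(s,u)>0\ \text{ for }u\ne0,\qquad\text{and}\qquad
    A_-(s,\cdot)\ge0\ \text{ if }k'(s)\le c.
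\end{equation}

\begin{Prop}\label{prop:test}
Let $(x,y)\in\D$ and $s=x+y$. For all $u\ge-s$,
\begin{equation}\label{eq:identity}
    (k_x-T_{x,y})(y+u)=\frac{1-G(y+u)}{2}\,\Gamma(s,y,u).
\end{equation}
Consequently,
\begin{equation}\label{eq:test}
    (x,y)\in\C\quad\Longleftrightarrow\quad
    s>0\ \text{ and }\ \Gamma(s,y,u)<0\ \text{ for some }u\ge-s.
\end{equation}
\end{Prop}

\begin{proof}
Write $z=y+u$, $m=k'(s)$ and $\pi_\pm=(1\pm G(z))/2$. Then $\pi_++\pi_-=1$ and
$\pi_+/\pi_-=e^{2(z-y_0)}$. The right side of \eqref{eq:identity} is $\pi_-A_-+\pi_+A_+$, so
the claim is that
\[
    T_{x,y}(z)=k(s)+mu-(c-m)\pi_-\varphi(u)-(c+m)\pi_+\varphi(-u).
\]
The expression on the right has value $k(s)$ and slope $m$ at $z=y$, because
$\varphi(0)=\varphi'(0)=0$. It remains to see that it belongs to $\W$. Expand
$\varphi(\pm u)=\frac12e^{\pm2u}-\frac12\mp u$. The terms with a factor $u$ add up to
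$-cuG(z)=-czG(z)+cyG(z)$. All other terms are linear combinations of $1$ and $G(z)$, since
$\pi_\mp e^{\pm2u}$ is a constant multiple of $\pi_\pm$. This proves \eqref{eq:identity},
and \eqref{eq:test} follows from Lemma \ref{lem:tangent}.
\end{proof}

\section{The Problem for Fixed \texorpdfstring{$x$}{x}}\label{sec:fixed}

Fix $x\ge0$, and write $\Phi$ for $\Phi(x,\cdot)$. The structural hypothesis of \cite{GK} is
the following \emph{single-valley} condition:
\begin{equation}\label{eq:valley}
    N_x\coloneqq\{y>-x:H(x,y)<0\}\quad\text{is empty or an interval }(\ell,r).
\end{equation}
Here $r\le y_0$, because $H(x,y)>0$ for $y\ge y_0$. As observed in
\cite[Corollary 4.11]{GK}, \ref{A2} implies \eqref{eq:valley} for every $x$: on $(-x,y_0)$,
the function $H(x,\cdot)/k_x'$ is the sum of the convex functions $(k_x''+2c)/(2k_x')$ and
$G$.

Suppose that $N_x=(\ell,r)$. By \eqref{eq:derivs}, $\Phi$ is non-decreasing on $[-x,\ell]$,
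strictly decreasing on $[\ell,r]$, and non-decreasing on $[r,\infty)$. It tends to $\infty$,
since $\Phi(z)\ge cz$ for large $z$. For $\Phi(r)<q<\Phi(\ell)$, let
\[
    a_q\coloneqq\sup\big(\{-x\}\cup\{z\in[-x,\ell]:\Phi(z)\le q\}\big),\qquad
    b_q\coloneqq\inf\{z\ge r:\Phi(z)\ge q\},
\]
and let $\eta_q$ be the point of $(\ell,r)$ where $\Phi=q$. Then $\Phi(b_q)=q$, also
$\Phi(a_q)=q$ if $a_q>-x$, and
\begin{equation}\label{eq:pattern}
    \Phi-q\ \text{ is }\ \le0,\ >0,\ <0,\ \ge0\ \text{ on }\
    (-x,a_q),\ (a_q,\eta_q),\ (\eta_q,b_q),\ (b_q,\infty),
\end{equation}
in this order. For every real $q$, the function
$\Psi_{x,q}(z)\coloneqq k_x(z)+(cz-q)G(z)$ has derivative $(\Phi-q)G'$ and tends to $\infty$
as $z\to\infty$. We may therefore define
\[
    J_x(q)\coloneqq\min_{[r,\infty)}\Psi_{x,q}-\min_{[-x,\ell]}\Psi_{x,q},\qquad q\in\R.
\]

\begin{Lem}\label{lem:balance}
The function $J_x$ has exactly one real zero. This zero lies in $(\Phi(r),\Phi(\ell))$, and
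on that interval
\begin{equation}\label{eq:J}
    J_x(q)=\Psi_{x,q}(b_q)-\Psi_{x,q}(a_q)=\int_{a_q}^{b_q}(\Phi-q)\,dG.
\end{equation}
\end{Lem}

\begin{proof}
Since $\Psi_{x,q+h}=\Psi_{x,q}-hG$, we have
$-2h\le J_x(q+h)-J_x(q)\le-h\,(G(r)-G(\ell))$ for $h>0$. So $J_x$ is continuous and strictly
decreasing. If $q=\Phi(r)$, then $\Psi_{x,q}>\Psi_{x,q}(\ell)$ on $[r,\infty)$, and
$J_x(q)>0$. If $q=\Phi(\ell)$, then $\Psi_{x,q}>\Psi_{x,q}(r)$ on $[-x,\ell]$, and
$J_x(q)<0$. For $q$ in between, \eqref{eq:pattern} shows that the two minima are attained at
$b_q$ and $a_q$.
\end{proof}

\begin{Th}\label{th:fixed}
If $N_x=\varnothing$, that is, if $\Phi$ is non-decreasing, then $U(x,\cdot)=k_x$ on
$[-x,\infty)$.

If $N_x=(\ell,r)$, let $q$ be the unique zero of the integral in \eqref{eq:J}, and put
\[
    a=a_q,\qquad b=b_q,\qquad w(z)=qG(z)+\Psi_{x,q}(a)-czG(z).
\]
Then $\C_x=(a,b)$, we have $U(x,\cdot)=w$ on $[a,b]$ and $U(x,\cdot)=k_x$ elsewhere in
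$[-x,\infty)$, and the exit time of $Y(\cdot)$ from $(a,b)$ is optimal.
\end{Th}

\begin{proof}
If $\Phi$ is non-decreasing, then $k_x-T_{x,y}$, whose derivative is $(\Phi-\Phi(y))G'$,
attains its minimum $0$ at $y$. Lemma \ref{lem:tangent} gives the first claim.

In the second case, $k_x-w=\Psi_{x,q}-\Psi_{x,q}(a)$ vanishes at $a$ and at $b$. By
\eqref{eq:pattern}, it is positive between these points and nonnegative on $[-x,\infty)$.
For $y\in[a,b]$, Lemma \ref{lem:mart} now shows that $w(y)\le U(x,y)$ and that the exit time
from $(a,b)$ costs exactly $w(y)$.

Finally, let $y>-x$ lie outside $[a,b]$. Define $(\widehat U,\widehat\Phi)$ to be $(w,q)$ on
$(a,b)$ and $(k_x,\Phi)$ elsewhere. Then $\widehat\Phi$ is non-decreasing on $(-x,\infty)$,
and $\widehat U-T_{x,y}$ vanishes at $y$ and has derivative
$(\widehat\Phi-\widehat\Phi(y))G'$. Hence $T_{x,y}\le\widehat U\le k_x$, and $y\notin\C_x$.
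\end{proof}

\section{The Two-Dimensional Problem: Structural Properties}\label{sec:structure}

\subsection{Notation and Statement}

From now on we assume, as in \cite[Section 5]{GK}, that \eqref{eq:valley} holds for every
$x\ge0$. The set
\[
    \I\coloneqq\{x\ge0:\C_x\ne\varnothing\}=\{x\ge0:N_x\ne\varnothing\}
\]
is relatively open in $[0,\infty)$, by continuity of $H$. For $x\in\I$, denote the objects
$a,b,q,\Psi_{x,q}(a),w$ of Theorem \ref{th:fixed} by $a(x),b(x),Q(x),R(x),w_x$. Thus
$Q(x)=\Phi(x,b(x))$ and
\begin{equation}\label{eq:wx}
    w_x(z)=Q(x)G(z)+R(x)-czG(z),\qquad z\in\R.
\end{equation}
Put $d(x)\coloneqq x+a(x)$ and $e(x)\coloneqq x+b(x)$. By a \emph{free endpoint} we mean
$b(x)$, or $a(x)$ when $a(x)>-x$. At a free endpoint $z$ we have $\Phi(x,z)=Q(x)$, and so
\eqref{eq:derivs} gives
\begin{equation}\label{eq:slopes}
    w_x'(z)=k'(x+z),\qquad\text{while}\qquad
    w_x'(-x)=k'(0)-\big(\Phi(x,-x)-Q(x)\big)G'(-x).
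\end{equation}
Derivatives in $x$ at $x=0$ are one-sided.

\begin{Th}\label{th:main}
We have $\C=\{(x,y):x\in\I,\ a(x)<y<b(x)\}$, with bounded sections. The value $U(x,y)$
equals $w_x(y)$ on $\C$ and $k(x+y)$ on $\D\setminus\C$.

\smallskip\noindent\textbf{(i)}\quad
If $(x,y)\in\C$ and $h\ge0$, then $(x+h,y-h)\in\C$. Hence $\I$ is empty or a right
half-line, $d$ is non-increasing, $e$ is non-decreasing, and the equality $a(x)=-x$, once it
holds, persists for all larger $x$. Under \ref{A3} we also have $(x+h,y)\in\C$, so that $a$
is non-increasing and $b$ is non-decreasing.

\smallskip\noindent\textbf{(ii)}\quad
For $x\in\I$,
\[
    \int_{a(x)}^{b(x)}\big(\Phi(x,z)-\Phi(x,b(x))\big)\,dG(z)=0,\qquad\text{and}\qquad
    \Phi(x,a(x))=\Phi(x,b(x))\ \text{ if }a(x)>-x.
\]
The function $H(x,\cdot)$ is positive at every free endpoint. The boundary $a$ is continuous
on $\I$ and $C^1$ where $a(x)>-x$, and $b,Q,R$ are $C^1$ on all of $\I$. Each free endpoint
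$z=z(x)$ satisfies
\begin{equation}\label{eq:ode}
    z'(x)=\frac{G'(z)M(x)-k''(x+z)}{2H(x,z)},\qquad
    M(x)\coloneqq\frac{w_x'(b(x))-w_x'(a(x))}{G(b(x))-G(a(x))}.
\end{equation}

\smallskip\noindent\textbf{(iii)}\quad
On $\D$, the function $U$ is non-decreasing in $x$ and in $y$. Smooth fit holds in both
variables at every free endpoint $z$:
\begin{equation}\label{eq:fit}
    w_x'(z)=k'(x+z)=Q'(x)G(z)+R'(x).
\end{equation}

\smallskip\noindent\textbf{(iv)}\quad
If $k'(0)\le c$, then $a(x)>-x$ for all $x\in\I$. Suppose that
\begin{equation}\label{eq:growth}
    \liminf_{s\to\infty}e^{-2s}k(s)=0.
\end{equation}
If $k'(0)>c$, then all large $x$ belong to $\I$ and satisfy $a(x)=-x$. If $k'(0)\le c$ and
$\rho\coloneqq\sup\{s\ge0:k'(s)\le c\}$ is finite, then $\I\ne\varnothing$ and
$x+a(x)\to\rho$ as $x\to\infty$.
\end{Th}

By \eqref{eq:slopes}, the quantity $M(x)$ is the coefficient $M$ of
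\cite[Proposition 5.9]{GK} when $a(x)>-x$, and the coefficient $M_0$ there when $a(x)=-x$.
So \eqref{eq:ode} contains the differential equations of both regimes. Condition
\eqref{eq:growth} is implied by the condition $k(s)=o(e^{2s})$ of \cite{GK}.

The opening assertions of the theorem, and the integral equations in (ii), restate Theorem
\ref{th:fixed}. The next four subsections prove the rest.

\subsection{Expansion of the continuation region}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $(x,y)\in\C$ and $s=x+y$. By \eqref{eq:test}, $s>0$ and $\Gamma(s,y,u)<0$ for some
$u\ge-s$. Since $A_+\ge0$, we get $\Gamma(s,y-h,u)<0$, and thus $(x+h,y-h)\in\C$. In other
words, the intervals $(d(x),e(x))$ grow with $x$. The listed consequences follow, because
$d\ge0$.

Now assume \ref{A3}. For $t\ge s$,
\[
    \frac{A_\pm(t,u)}{k'(t)}
    =\int_0^u\Big(\frac{k'(t+v)}{k'(t)}-1\Big)dv+\Big(\frac{c}{k'(t)}\pm1\Big)\varphi(\mp u).
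\]
By log-concavity, $k'(t+v)/k'(t)$ is non-increasing in $t$ for $v>0$, and non-decreasing in
$t$ for $-s<v<0$. The integral is therefore non-increasing in $t$ for either sign of $u$,
and so is $c/k'(t)$. Hence $\Gamma(t,y,u)/k'(t)$ is non-increasing in $t$. This gives
$\Gamma(s+h,y,u)<0$, and $(x+h,y)\in\C$.
\end{proof}

\subsection{Regularity of the free boundaries}

The single-valley condition at $x+h$, for small $h>0$, rules out degenerate endpoints at $x$.

\begin{Lem}\label{lem:nondeg}
Let $x\in\I$. Then $H(x,z)>0$ at each free endpoint $z$, and the only zeros of $k_x-w_x$ in
$[-x,\infty)$ are $a(x)$ and $b(x)$.
\end{Lem}

\begin{proof}
If $H(x,v)\le0$, then $k'(x+v)>0$, and since $G$ is strictly increasing,
\[
    H(x+h,v-h)<H(x,v)\le0,\qquad h>0.
\]
Suppose that $H(x,z)\le0$ at a free endpoint $z$, and let $\eta\in N_x$ be the point where
$\Phi(x,\eta)=Q(x)$. Then $z-h$ and $\eta-h$ both lie in $N_{x+h}$. This set is an interval,
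so $H(x+h,v-h)<0$ for all $v$ between $z$ and $\eta$. Letting $h\downarrow0$, we find that
$H(x,\cdot)\le0$ between $z$ and $\eta$, with strict inequality near $\eta$. By
\eqref{eq:derivs}, this contradicts $\Phi(x,z)=\Phi(x,\eta)$.

Hence $\Phi(x,\cdot)$ has positive derivative at each free endpoint. It is non-decreasing on
$[-x,a(x)]$ and on $[b(x),\infty)$, so the first and last inequalities in \eqref{eq:pattern}
are strict. This gives the second claim.
\end{proof}

\begin{Lem}\label{lem:cont}
The functions $a$ and $b$ are continuous on $\I$.
\end{Lem}

\begin{proof}
Let $x_n\to x$ in $\I$, and write $N_x=(\ell,r)$. The pairs $(a(x_n),b(x_n))$ are bounded,
since $0\le d\le e$ and $e$ is non-decreasing. Pass to a subsequence along which they
converge to $(a_*,b_*)$; then $Q(x_n)\to q_*\coloneqq\Phi(x,b_*)$. Each point of $N_x$
belongs to $N_{x_n}\subset(a(x_n),b(x_n))$ for large $n$, so $a_*\le\ell<r\le b_*$.

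Both $a(x_n)$ and $b(x_n)$ minimize $\Psi_{x_n,Q(x_n)}$ over $[-x_n,\infty)$. In the limit,
both $a_*$ and $b_*$ minimize $\Psi_{x,q_*}$ over $[-x,\infty)$. Thus $J_x(q_*)=0$, and
$q_*=Q(x)$ by Lemma \ref{lem:balance}. It follows that $a_*$ and $b_*$ are zeros of
$k_x-w_x$, and Lemma \ref{lem:nondeg} gives $(a_*,b_*)=(a(x),b(x))$.
\end{proof}

\begin{Lem}\label{lem:cross}
The functions $Q$ and $R$ are $C^1$ on $\I$, and
\begin{equation}\label{eq:cross}
    Q'(x)G(z)+R'(x)=w_x'(z)\qquad\text{for }z=a(x)\text{ and }z=b(x).
\end{equation}
\end{Lem}

\begin{proof}
Let $x$ and $x+h$ be distinct points of $\I$, and compare the functions
\[
    s\mapsto w_x(s-x)\qquad\text{and}\qquad s\mapsto w_{x+h}(s-x-h).
\]
Both lie below $k$ on $[0,\infty)$. The first touches $k$ at $d(x)$ and the second at
$d(x+h)$, so they agree at some $s_1$ between these two points, endpoints included. Likewise
they agree at some $s_2$ between $e(x)$ and $e(x+h)$. With $z_i\coloneqq s_i-x-h$, this says
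that $w_{x+h}(z_i)=w_x(z_i+h)$. By \eqref{eq:wx},
\[
    \frac{Q(x+h)-Q(x)}{h}\,G(z_i)+\frac{R(x+h)-R(x)}{h}=\frac{w_x(z_i+h)-w_x(z_i)}{h},
    \qquad i=1,2.
\]
As $h\to0$, Lemma \ref{lem:cont} gives $z_1\to a(x)$ and $z_2\to b(x)$. Because
$G(a(x))\ne G(b(x))$, this linear system has a nonsingular limit. The two difference
quotients therefore converge to the solution of \eqref{eq:cross}, which is continuous in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Subtracting the two equations in \eqref{eq:cross} gives $Q'=M$. A free endpoint $z(x)$ is a
continuous solution of $\Phi(x,z)=Q(x)$. Near that point $\Phi$ is $C^1$, with
$D_y\Phi=2H/G'>0$ by Lemma \ref{lem:nondeg}. By the implicit function theorem, $z(\cdot)$ is
$C^1$ and $z'=(M-D_x\Phi)/D_y\Phi$. In view of \eqref{eq:derivs}, this is \eqref{eq:ode}.
\end{proof}

\subsection{The value function}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
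The equalities \eqref{eq:fit} follow from \eqref{eq:slopes} and \eqref{eq:cross}. For
monotonicity in $y$, note that
\[
    \frac{w_x'(y)}{G'(y)}=Q(x)-cy-\frac c2\sinh\big(2(y-y_0)\big)
\]
is decreasing in $y$ and nonnegative at $b(x)$. So $w_x$ increases on $[a(x),b(x)]$, while
elsewhere $U(x,\cdot)=k_x$ is non-decreasing. For monotonicity in $x$, we truncate as in
\cite{GK}. If $(x,y)\in\D$ and $x'\ge x$, then
$k_x(Y(\tau\wedge\tau_{-x}))\le k_{x'}(Y(\tau))$ for every $\tau$. Hence
$U(x,y)\le U(x',y)$.
\end{proof}

\subsection{Contact with the diagonal}

\begin{Prop}\label{prop:contact}
If $a(x)=-x$ for some $x\in\I$, then $A_-(0,u)<0$ for some $u>0$. Conversely, if
$A_-(0,u)<0$ for some $u>0$, then all large $x$ belong to $\I$ and satisfy $a(x)=-x$.
\end{Prop}

\begin{proof}
Let $a(x)=-x$. The nonnegative function $k_x-w_x$ vanishes at $-x$, so $\Phi(x,-x)\ge Q(x)$
by \eqref{eq:derivs}. Hence
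\[
    T_{x,-x}-w_x=\big(\Phi(x,-x)-Q(x)\big)\big(G-G(-x)\big)\ge0\quad\text{on }[-x,\infty).
\]
At $b(x)$, where $w_x=k_x$, this and \eqref{eq:identity} give $\Gamma(0,-x,e(x))\le0$. Since
$A_+(0,e(x))>0$, we conclude that $A_-(0,e(x))<0$.

If $A_-(0,u)<0$, then \eqref{eq:Gamma} shows that $\Gamma(0,-x,u)<0$ for all large $x$. For
each such $x$, continuity gives $\Gamma(s,s-x,u)<0$ for all small $s>0$. By \eqref{eq:test},
$x\in\I$ and $a(x)=-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iv)]
If $k'(s)\le c$, then $A_-(s,\cdot)\ge0$ by \eqref{eq:signs}. If $k'(s)>c$ and
\eqref{eq:growth} holds, then
\[
    A_-(s,u)\le k(s+u)-\big(k'(s)-c\big)\varphi(u)<0\qquad\text{for some }u>0.
\]
Taking $s=0$ and using Proposition \ref{prop:contact}, we obtain both assertions about
contact.

For $0<s\le\rho$ we have $\Gamma(s,\cdot,\cdot)\ge0$, so $s\notin(d(x),e(x))$ for every
$x\in\I$. Thus $d\ge\rho$. For $s>\rho$, choose $u$ with $A_-(s,u)<0$. Then
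$\Gamma(s,s-x,u)<0$ for all large $x$, so these $x$ lie in $\I$ and satisfy $d(x)<s$. Hence
$d(x)\to\rho$.
\end{proof}

\section{Return to the Original Problem}\label{sec:original}

Let $\C^0\coloneqq\{x\ge0:V(x)<k(x)\}$. For $x\in\I$ put
$\kappa(x)\coloneqq\min\{-a(x),b(x)\}$, and let $x^*\coloneqq\inf\C^0$, with
$\inf\varnothing=\infty$.

\begin{Th}\label{th:original}
Under the hypotheses of Theorem \ref{th:main}, $\C^0=\{x\in\I:\kappa(x)>0\}$. Outside $\C^0$
it is optimal to stop at once. For $x\in\C^0$ we have $V(x)=Q(x)G(0)+R(x)$, and the exit
time of $X(\cdot)$ from $(x+a(x),x+b(x))$ is optimal.

If \ref{A3} holds, then $\kappa$ is non-decreasing, and $\C^0$ contains every $x>x^*$ and no
$x<x^*$.

Finally, $V$ is $C^1$ on $\I\cap(0,\infty)$. On this set, $V'=Q'G(0)+R'$ at points of $\C^0$
and $V'=k'$ at all other points. In particular, $V'(x^*)=k'(x^*)$ whenever $x^*$ is an
interior point of $\I\subset\R$.
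\end{Th}

\begin{proof}
The first paragraph is Theorem \ref{th:fixed} at $y=0$, and the second follows from Theorem
\ref{th:main}(i). For the third, let $v\coloneqq QG(0)+R$, a $C^1$ function on $\I$. Since
$\kappa$ is continuous, the sets $\{\kappa\ge0\}$ and $\{\kappa\le0\}$ form a relatively
closed cover of $\I\cap(0,\infty)$. We have $V=v$ on the first and $V=k$ on the second.
Where $\kappa=0$, the point $0$ is a free endpoint, so $v=k$ and, by \eqref{eq:fit},
$v'=k'$. Hence $V$ is $C^1$ with the stated derivative. If $x^*$ is interior to $\I$, then
$x^*>0$, and $\kappa(x^*)=0$ by continuity.
\end{proof}

The set $\C^0$ can also be found without computing the boundaries.

\begin{Cor}\label{cor:index}
Assume only \ref{A1}. Then $x\in\C^0$ if and only if $x>0$ and
\begin{equation}\label{eq:index}
    \frac{p}{1-p}<\Lambda(x)\coloneqq
    \sup_{u\ge-x,\ u\ne0}\frac{-e^{-2u}A_-(x,u)}{A_+(x,u)}.
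\end{equation}
In particular, $x^*=\inf\{x>0:\Lambda(x)>p/(1-p)\}$.
\end{Cor}

\begin{proof}
Put $y=0$ in \eqref{eq:test}, and use \eqref{eq:signs} and $e^{-2y_0}=p/(1-p)$.
\end{proof}

\section{An Example}\label{sec:example}

Let $k(s)=\alpha|s|$ with $\alpha>c$. The square bracket in \eqref{eq:A} vanishes, and the
quotient in \eqref{eq:index} becomes
\[
    \frac{\alpha-c}{\alpha+c}\cdot\frac{e^{-2u}\varphi(u)}{\varphi(-u)}
    =\frac{\alpha-c}{\alpha+c}\cdot
    \frac{\int_0^u2ve^{-2v}\,dv}{\int_0^u(1-e^{-2v})\,dv}.
\]
The last fraction is a weighted average of the strictly decreasing function $2v/(e^{2v}-1)$
between $0$ and $u$. It is therefore strictly decreasing in $u$, and
\[
    \Lambda(x)=\frac{\alpha-c}{\alpha+c}\cdot\frac{1+(2x-1)e^{2x}}{e^{2x}-1-2x}.
\]
This function increases from $(\alpha-c)/(\alpha+c)$ to $\infty$. Hence $x^*=0$ if
$p/(1-p)\le(\alpha-c)/(\alpha+c)$. Otherwise $x^*$ is the unique positive root of
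$\Lambda(x)=p/(1-p)$.

\section{Open Problems}\label{sec:open}

Five questions are posed in \cite[Section 8]{GK}. The second asks when the nondegeneracy
conditions can be removed. Theorem \ref{th:main}(ii) shows that the standing single-valley
hypothesis already suffices, and that $b$ remains $C^1$ when $a$ reaches the diagonal. The
third asks for an analytic description of $x^*$; Corollary \ref{cor:index} gives one, through
a supremum in one real variable.

We have not addressed the other three, which concern the curvature of the boundaries, general
priors, and controlled observation. Nor have we revisited the growth of $b(x)$ as
$x\to\infty$, which is studied in \cite[Section 5.6]{GK} and is not part of the theorems
proved here.

\end{document}
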